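\documentclass[12pt]{amsart}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\ex{{\mathrm{ex}}}
\def\ZZ{{\mathbb{Z}}}
\def\EE{{\mathbb{E}}}
\def\WW{{\mathcal{W}}}
\def\DD{{\mathcal{D}}}

\begin{document}

\title[Tur\'an numbers of partite cliques]{Tur\'an numbers of partite cliques in ordered hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Ordered hypergraph, Tur\'an number, crossing matching, partite pattern}

\begin{abstract}
Anastos, Jin, Kwan and Sudakov conjectured that an ordered $r$-uniform hypergraph on $n$ vertices has at most $\binom nr-\binom{n-rk}{r}$ edges if no $k+1$ of its edges pairwise form a given $r$-partite pattern. For large $n$ this number is about $rk\binom n{r-1}$, and their general upper bound is larger by a factor of order $r$. We reduce this factor to $1+O(r^{-1/7})$, uniformly over all patterns and all $k$. For the crossing pattern we also prove the exact formula when $n\le r(k+1)+2$.
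\end{abstract}

\maketitle

\section{Introduction}

Capoyleas and Pach \cite{CP} showed that a convex $n$-gon with $n\ge 2k+1$ carries at most $\binom n2-\binom{n-2k}{2}$ chords if no $k+1$ of them cross pairwise. For $r$-uniform hypergraphs, crossing is one of $2^{r-1}$ ways in which two edges can form an $r$-partite pattern. Anastos, Jin, Kwan and Sudakov \cite[Conjecture 1.20]{AJKS} conjectured that forbidding $k+1$ edges that pairwise form any one of these patterns leads to the extremal number
\begin{equation}\label{conj}
\binom nr-\binom{\max\{n-rk,0\}}{r}.
\end{equation}
For fixed $r$ and $k$ this is $(rk+o(1))\binom n{r-1}$.

They proved that \eqref{conj} is a lower bound, and that it is exact for $k=1$ and for the alternating pattern. Their upper bound for a general pattern is $O(r^2k)\binom n{r-1}$. For the crossing pattern, F\"uredi, Jiang, Kostochka, Mubayi and Verstra\"ete \cite{FJKMV} had earlier settled the case $k=1$ and obtained the bound $2(r-1)k\binom n{r-1}$. We prove the following two statements.

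\begin{itemize}
\item[(A)] For every $r$-partite pattern and every $k$, the extremal number exceeds \eqref{conj} by a factor of at most $1+O(r^{-1/7})$ once $n$ is large.
\item[(E)] For the crossing pattern, \eqref{conj} is exact whenever $n\le r(k+1)+2$.
\end{itemize}

Thus the conjectured leading coefficient is asymptotically correct as the uniformity grows, whatever the pattern. We do not prove the full conjecture. In particular, (A) does not determine the leading coefficient for any fixed $r$.

The bound in \cite{FJKMV} comes from freezing all gaps of an edge but one and applying the theorem of Capoyleas and Pach to the resulting graph. We use this idea too. It loses a factor of two because it lets every gap carry $k$ pairwise crossing chords of its own. Our main point is that crossings found at different gaps can be joined into a single clique, so that most gaps carry very few. The proof of (E), in Section \ref{few}, is independent of the rest of the paper.

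\section{Basic Facts and the Main Result}

Put $d=r-1$. An \emph{edge} is an increasing tuple $a=(a_1,\ldots,a_r)$ of elements of $[n]$. Its \emph{gaps} are the numbers $g_i(a)=a_{i+1}-a_i$ for $i\in[d]$. Fix $\sigma\in\{\pm1\}^r$, and write $a\prec b$ if $\sigma_i(b_i-a_i)>0$ for all $i$. A set of edges is \emph{separated at $i$} if all its $i$th vertices are smaller than all its $(i+1)$st vertices. A \emph{clique} is a chain for $\prec$ that is separated at every $i\in[d]$. The $r$-partite patterns of \cite{AJKS} correspond to the vectors $\sigma$ up to a global sign, and the crossing pattern is $\sigma=(1,\ldots,1)$. Let $\ex_\sigma(n,k)$ be the largest size of a set of edges containing no clique of size $k+1$.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that, for all $r\ge2$, $k\ge1$ and $\sigma\in\{\pm1\}^r$,
\[
rk\le\liminf_{n\to\infty}\frac{\ex_\sigma(n,k)}{\binom n{r-1}}
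\le\limsup_{n\to\infty}\frac{\ex_\sigma(n,k)}{\binom n{r-1}}\le\bigl(r+Cr^{6/7}\bigr)k .
\]
\end{theorem}

We call $i\in[d]$ a \emph{wall} if $\sigma_i=\sigma_{i+1}$, and we denote the set of walls by $\WW$. If $i$ is not a wall, then every chain is separated at $i$, since its largest $i$th vertex and its smallest $(i+1)$st vertex belong to the same edge. A \emph{run} is a maximal interval of $[r]$ on which $\sigma$ is constant. There are $r-\#\WW$ runs.

A \emph{chord} is a pair $(a,b)$ of integers with $a<b$. It \emph{covers} the integers $s$ with $a\le s<b$. Chords $(a^1,b^1),\ldots,(a^p,b^p)$ form a \emph{crossing} if $a^1<\cdots<a^p<b^1<\cdots<b^p$. We need three known results.

\begin{proposition}\label{known}\leavevmode
\begin{itemize}
\item[(i)] \cite{CP} A set of chords on $v\ge1$ vertices with no crossing of size $p+1$ has at most $2p(v-1)$ elements.
\item[(ii)] \cite[Theorem 1.18]{AJKS} The number $\ex_\sigma(n,k)$ is at least \eqref{conj}. For large $n$ it is at most $C_0r^2k\binom nd$, where $C_0$ is an absolute constant.
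\item[(iii)] \cite{CGFS} Let $Q$ be a finite product set and let $A\subseteq Q$ have density at least $\rho>0$. Let $V$ be a random set of coordinates containing each coordinate with probability at most $q\le1$, and let $x\in Q$ be uniform and independent of $V$. Then the probability that no point of $A$ agrees with $x$ on $V$ is at most $q\log(1/\rho)$.
\end{itemize}
\end{proposition}

Part (iii) is a form of Shearer's inequality. Indeed, enlarge $V$ so that all the probabilities equal $q$. Shearer's inequality, applied to a uniform point of $A$, gives $\EE\log(1/y_V)\le q\log(1/\rho)$, where $y_V$ is the density of the projection of $A$ to $V$. Now use $1-y_V\le\log(1/y_V)$.

Until Section \ref{few}, $H$ is a set of edges with no clique of size $k+1$, and implied constants depend only on $r$ and $k$. Given an integer $L\ge2$, a \emph{$t$-block} is an interval of integers $[uL^t,(u+1)L^t)$ with $u\in\ZZ$.

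\section{Consequences of Capoyleas and Pach's Theorem}

\begin{lemma}\label{weighted}
Let $G$ be a finite set of chords, and let $\kappa(s)$ be the largest size of a crossing in $G$ all of whose chords cover $s$. Then $\#G\le16\sum_s\kappa(s)$.
\end{lemma}

\begin{proof}
For a power of two $q$, let $G_q$ consist of the chords $e\in G$ for which the minimum of $\kappa$ over the integers covered by $e$ lies in $[q,2q)$. The chords of a crossing in $G_q$ cover a common integer $s$. Let $s^-\le s\le s^+$ be the nearest integers at which $\kappa<2q$. Each chord of the crossing covers $s^-$ or $s^+$, so the crossing has size less than $4q$.

Each chord of $G_q$ covers only integers from one maximal interval on which $\kappa\ge q$. Proposition \ref{known} (i), applied to each such interval, gives $\#G_q\le8q\cdot\#\{s:\kappa(s)\ge q\}$. Now sum over $q$.
\end{proof}

\begin{lemma}\label{twogaps}
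For $1\le W\le n$, the number of edges of $H$ with two gaps of size at most $W$ is $O(Wn^{d-1})$.
\end{lemma}

\begin{proof}
Cut $[n]$ into intervals of length at most $W$, all but the last of length exactly $W$. For such an edge there are $O((n/W)^{r-2})$ possible sequences of intervals containing its vertices. Each sequence spans at most $rW$ vertices, and so carries $O(W^d)$ edges by Proposition \ref{known} (ii).
\end{proof}

Given integers $w\le W$ and a wall $j$, put
\[
H_j=\{a\in H: g_j(a)\le w\text{ and }g_i(a)>W\text{ for all }i\ne j\}.
\]
We write an edge of $H_j$ as $(e;x)$, where $e=(a_j,a_{j+1})$ is its chord and $x=(a_i)_{i\ne j,j+1}$.

\begin{lemma}\label{shadow}
Let $D\ge2$ and $W=2Dw\le n$. There are $O(n^d)$ pairs $(e;x)$ with $x\in\ZZ^{r-2}$ such that some $(e;x')\in H_j$ satisfies $\lfloor x'_i/D\rfloor=\lfloor x_i/D\rfloor$ for all $i$.
\end{lemma}

\begin{proof}
Call $(e,(\lfloor x_i/D\rfloor)_i)$ the shadow of $(e;x)\in H_j$. Cut $[n]$ into at most $2n/w$ intervals of length at most $w$. Classify the shadows by the interval $I$ containing the left end $a$ of $e$ and by the numbers
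\[
\lfloor x_i/D\rfloor-\sigma_i\sigma_j(a-\min I).
\]
Each of these numbers takes at most $2n/D$ values.

Within a class, a shadow is determined by its chord, and the chords lie on $2w$ vertices. Suppose that $k+1$ of them form a crossing. The corresponding edges form a chain that is separated at $j$. In each coordinate they differ by less than $W$, so the chain is separated everywhere, a contradiction. Hence a class has at most $4kw$ shadows. There are therefore at most $8kn(2n/D)^{d-1}$ shadows, and each accounts for $D^{d-1}$ pairs.
\end{proof}

\section{Edges Far From the Walls}

\begin{proposition}\label{far}
Fix $\varepsilon>0$ and let $w=\lfloor\varepsilon n\rfloor$. The set $A$ of edges $a\in H$ with $g_j(a)>w$ for all walls $j$ has size at most $(r-\#\WW+o(1))\,k\binom nd$.
\end{proposition}

\begin{proof}
Fix integers $L\ge7/\varepsilon$ and $T>k$, and let $n$ be large. A \emph{$t$-cube} is a product of $r$ many $t$-blocks. For $a\in A$ and $0\le t\le T$, let $\lambda_t(a)$ be the largest size of a chain in $A$ that has top element $a$ and lies in the $t$-cube of $a$. Since $L^T\le w$, such a chain is a clique. Thus $\lambda_0(a)\le\cdots\le\lambda_T(a)\le k$, and there is a $t<T$ such that $\lambda_t(a)=\lambda_{t+1}(a)$ for all but $(k/T)\#A$ edges. We call these edges \emph{stable}. Put $D=L^t$ and $E=LD$. We refer to blocks and cubes of side $D$ as small, and to those of side $E$ as large.

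The stable edges in one large cube with one value of $\lambda_{t+1}$ form an antichain. We divide such an antichain into $r$ types, as in the proof of the projection inequality for antichains \cite{EMPR}. For $j=1,\ldots,r$ in turn, assign type $j$ to each remaining edge that comes first, in direction $\sigma_j$, among the remaining edges on its line parallel to the $j$th axis. Then remove these edges. No edge is left at the end, since otherwise $r$ steps backwards, one along each axis, would lead to a smaller element of the antichain.

The \emph{key} of a stable edge $a$ of type $j$ is $(j,S,u)$, where $S=(S_1,\ldots,S_d)$ is $a$ with $a_j$ omitted and $u=\lfloor a_j/E\rfloor$. Edges with the same key have distinct values of $\lambda_{t+1}=\lambda_t$. Hence, if $p$ edges share a key, there is a chain $\Gamma(j,S,u)\subseteq A$ of size $p$ inside the small cube of one of them.

Fix a run $[\alpha,\beta]$ and consider the keys with $j\in[\alpha,\beta]$. Replacing $\sigma$ by $-\sigma$ only reverses chains, so we may assume that the run has sign $+1$. Let $\Omega=D(\lfloor n/E\rfloor+1)$. Then $E\le\Omega$ and $6\Omega\le w$. We define the \emph{base} $s\in\ZZ^d$ of a key as follows. If $S_i$ is the vertex of index $\iota$, then
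\[
s_i=\begin{cases}S_i-uD+\Omega&\text{if }\alpha\le\iota<j,\\ S_i-\sigma_\iota uD&\text{otherwise.}\end{cases}
\]
The $\iota$th vertices of $\Gamma(j,S,u)$ lie in the small block of $S_i$, and hence within $2\Omega$ of $s_i$.

We claim that the chains of all keys with a given base $s$ together form a clique. At a wall outside the run, each of the two coordinates varies by at most $4\Omega<w$, which gives separation. Let $\alpha\le i<\beta$, and let $b\in\Gamma(j,S,u)$. Since $g_i(b)>6\Omega$, the following hold.
\begin{itemize}
\item If $j\le i$, then $b_{i+1}$ lies in the small block of $s_i+uD$, and $b_i<s_i-4\Omega$.
\item If $j>i$, then $b_i$ lies in the small block of $s_i-\Omega+uD$, and $b_{i+1}>s_i+4\Omega$.
\end{itemize}
As $0\le uD<\Omega$, this gives separation at $i$.

A key with base $s$ is determined by $(j,u)$. Take two such keys, with $(j,u)$ lexicographically smaller than $(j',u')$, and take $b$ and $b'$ from their chains. If $j<j'$, then $b_j<s_j-4\Omega$ and $b'_{j'}>s_j+4\Omega$. Thus $u<u'$ in all cases. It follows that $\sigma_\iota(b'_\iota-b_\iota)>0$ if $\iota<j$, if $\iota>j'$, or if $\iota=j=j'$. For $j\le\iota<j'$ we have $b_\iota<s_\iota-4\Omega<b'_\iota$. For $j<\iota=j'$ we have $b_\iota\le s_{\iota-1}+2\Omega<b'_\iota$. So $b\prec b'$, and the claim is proved.

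Each base therefore accounts for at most $k$ stable edges with type in the run. Since $|s_i-S_i|\le\Omega$, the numbers $s_i+2i\Omega$ increase strictly, and there are at most $\binom{n+2d\Omega}{d}$ bases. Summing over the runs, we obtain
\[
(1-k/T)\,\#A\le(r-\#\WW)\,k\binom{n+2d\Omega}{d}.
\]
Here $\Omega\le n/L+L^T$, and $L$ and $T$ may be taken arbitrarily large.
\end{proof}

\section{Edges Close to a Wall}

\begin{proposition}\label{close}
Let $r\ge8^7$ and $\delta>0$. There is an $\varepsilon>0$ such that, for large $n$, at most
\[
\bigl(\#\WW+561\,r^{6/7}+\delta\bigr)\,k\binom nd
\]
edges of $H$ have a gap of size at most $\varepsilon n$ at some wall.
\end{proposition}

Throughout this section we put
\[
\tau=r^{-1/7}\le1/8,\qquad \Delta=\lceil\tau k\rceil,\qquad m=k+\Delta\le2k,\qquad h=m-1\le(1+\tau)k.
\]
We first choose $\theta>0$ small and $L$ large in terms of $r$ and $k$. We then choose $T$ large and $\varepsilon$ small, and finally let $n$ be large. The sets $H_j$ are defined with $w=\lfloor\varepsilon n\rfloor$ and $W=2L^Tw$.

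\subsection*{A stable scale}

For a wall $j$, a set $V\subseteq[r]\setminus\{j,j+1\}$ and $0\le t\le T$, let $N_t(j,V)$ be the set of pairs $(e;x)$ for which some $(e;x')\in H_j$ agrees with $x$ on $V$ and lies in the same $t$-blocks as $x$. These sets grow with $t$, and they have size $O(n^d)$ by Lemma \ref{shadow}. Hence there is a $t<T$ for which the sets
\[
Z_j=\bigcup_V\bigl(N_{t+1}(j,V)\setminus N_t(j,V)\bigr)
\]
have total size $O(n^d/T)$. We fix this $t$, put $D=L^t$ and $E=LD$, and speak of small and large blocks as before. For a product $Q$ of $r-2$ large blocks, the definition of $Z_j$ gives the following.

\begin{itemize}
\item[($*$)] Suppose that $x\in Q$, that $(e;x)\notin Z_j$, and that some $(e;x')\in H_j$ with $x'\in Q$ agrees with $x$ on $V$. Then $x'$ can be chosen to lie, in addition, in the same small blocks as $x$.
\end{itemize}

The \emph{density} of $(e,Q)$ is the proportion of $x\in Q$ with $(e;x)\in H_j$. We call $(e,Q)$ \emph{regular} if $(e;x)\in Z_j$ for at most a proportion $\theta$ of the $x\in Q$. The irregular pairs contain at most $\#Z_j/\theta$ edges of $H_j$.

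For $0<\rho\le1$, let $G_j(Q,\rho)$ be the set of chords $e=(a,b)$ with $b-a>h$ such that $(e,Q)$ is regular and has density at least $\rho$. Let $\kappa_j(s,Q,\rho)$ be the largest size of a crossing in $G_j(Q,\rho)$ all of whose chords satisfy $a\le s$ and $b>s+h$. The $h$ vertices $s+1,\ldots,s+h$ under such a crossing will serve as room for other edges. Applying Lemma \ref{weighted} to the chords $(a,b-h)$, we get
\begin{equation}\label{planar}
\#G_j(Q,\rho)\le16\sum_s\kappa_j(s,Q,\rho).
\end{equation}

\begin{lemma}\label{atmostk}
We have $\kappa_j(s,Q,\rho)\le k$.
\end{lemma}

\begin{proof}
Suppose that $e^1,\ldots,e^{k+1}$ form a crossing in $G_j(Q,\rho)$, listed in direction $\sigma_j$. Choose $x\in Q$ uniformly, and define $x^p$ by $x^p_i=x_i+\sigma_ipD$. With probability at least $1-(k+1)\theta-O(1/L)>0$, we have $x^p\in Q$ and $(e^p;x^p)\notin Z_j$ for all $p$. Now ($*$) with $V=\emptyset$ yields a chain of $k+1$ edges of $H_j$. It is separated at $j$. It is also separated elsewhere, because each coordinate varies by less than $W$. This is a contradiction.
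\end{proof}

\subsection*{Cells and frames}

A \emph{$j$-cell} is a pair $c=(Q,B)$, where $B$ is a large block. For fixed $\rho$, let $f_j(c)\in[0,k]$ be the average of $\kappa_j(s,Q,\rho)$ over $s\in B$. Put $M=\lceil r/\tau\rceil$, and let $N$ be minimal such that $MN$ consecutive large blocks starting at $0$ cover $[n]$. If $f_j(c)>0$, then inserting $B$ in place $j$ among the blocks of $Q$ gives a strictly increasing $d$-tuple of these $MN$ blocks. We consider only cells of this form.

Group the blocks into $M$ \emph{zones} of $N$ consecutive blocks each. A block is \emph{central} if its zone has at least $\tau N$ blocks on either side of it. Since $\varepsilon$ is small, every integer within distance $w$ of a central block lies in the zone of that block.

Given a strictly increasing $r$-tuple of blocks, let $\DD$ be the set of walls $i$ such that some zone contains the $i$th block, the $(i+1)$st block and no other. The \emph{frame} of the tuple consists of $\DD$, the zones of the walls in $\DD$, and the remaining blocks. The tuples with this frame are obtained by choosing a pair of blocks in the zone of each $i\in\DD$. For $j\in\DD$, the \emph{$j$-cells of the frame} are obtained in the same way, except that we choose a single central block $B$ in the zone of $j$. Let $\varphi_j$ be the average of $f_j$ over these cells.

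\begin{lemma}\label{join}
If $\rho\ge\tau$, then every frame satisfies $\sum_{j\in\DD}\varphi_j\le10k\tau^{-5}$.
\end{lemma}

\begin{proof}
We build a random list of chords that visits several walls in turn, and we show that a long list would produce a clique of size $k+1$.

\smallskip
\emph{Step 1: choosing cells.} Form $J\subseteq\DD$ by including each wall independently with probability $\tau^5$. For $i\in\DD\setminus J$, choose a uniform pair of blocks in the zone of $i$. For $i\in J$, choose a uniform central block $B_i$ in that zone. Then choose uniformly one block of the zone on each side of $B_i$. Name these so that $B_i^-,B_i,B_i^+$ follow each other in direction $\sigma_i$.

For $j\in J$, let $c_j=(Q_j,B_j)$ be the $j$-cell of the frame that uses
\begin{itemize}
\item the chosen pair for each $i\in\DD\setminus J$,
\item the pair $\{B_i^-,B_i\}$ for each $i\in J$ with $i>j$,
\item the pair $\{B_i,B_i^+\}$ for each $i\in J$ with $i<j$.
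\end{itemize}
For $i\in J\setminus\{j\}$, the coordinate of $Q_j$ that ranges over $B_i$ is called the \emph{near coordinate} of $i$.

Condition on $j\in J$. The pairs that $c_j$ uses in the other zones are independent. Relative to the uniform distribution, the pair in the zone of $i$ has density $1-\tau^5+\tau^5\gamma_i$, where $\gamma_i$ is its density given $i\in J$. There are at least $N/2$ central blocks, so
\[
\gamma_i\le\binom N2\Big/\Bigl(\frac N2\cdot\tau N\Bigr)\le\frac1\tau .
\]
This has two consequences.

First, the density of $c_j$ relative to a uniform $j$-cell has variance at most $(1+\tau^9)^r-1\le2\tau^2$. Let $\varphi_j'$ be the conditional expectation of $f_j(c_j)$. The Cauchy--Schwarz inequality gives
\[
\varphi_j-\varphi_j'\le\sqrt{k\varphi_j\cdot2\tau^2}\le\varphi_j/2+k\tau^2,
\]
and hence
\begin{equation}\label{tilt}
\varphi_j\le2\varphi_j'+2k\tau^2 .
\end{equation}
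Second, conditionally on $j\in J$ and on $c_j$, each other wall $i$ lies in $J$ with probability
\begin{equation}\label{post}
\frac{\tau^5\gamma_i}{1-\tau^5+\tau^5\gamma_i}\le2\tau^4 .
\end{equation}

\smallskip
\emph{Step 2: choosing chords and positions.} Choose independently a uniform base point in each chosen block and in each block of the frame. Denote the base point of $B_i$ by $s_i$. For $j\in J$, take a crossing $C_j$ that attains $\kappa_j(s_j,Q_j,\rho)$ and depends only on $c_j$ and $s_j$. List the chords of the crossings $C_j$ by increasing $j$, and within $C_j$ in direction $\sigma_j$. The length $Y$ of the list satisfies
\[
Y\le rk,\qquad \EE Y=\tau^5\sum_{j\in\DD}\varphi_j' .
\]

For $e\in C_j$ and $U\subseteq[r]$, we define a point $x^U(e)$. Let $i\in J\setminus\{j\}$, and let $\nu$ be the number of chords in the list that lie strictly between $e$ and the place of $C_i$. Put
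\[
y=\begin{cases}
1+\nu&\text{if }j>i\text{ and }i\in U,\\
h-\nu&\text{if }j<i\text{ and }i\in U,\\
(1+\nu)D&\text{if }j>i\text{ and }i\notin U,\\
(rk-\nu)D&\text{if }j<i\text{ and }i\notin U.
\end{cases}
\]
The near coordinate of $i$ is set to $s_i+y$ if $\sigma_i=1$, and to the mirror image $s_i+h+1-y$ if $\sigma_i=-1$. Any other coordinate $\iota$ is set to $z+\sigma_\iota pD$, where $z$ is the base point of its block and $p$ is the index of $e$ in the list. Finally, we reduce each coordinate modulo $E$ into its block, so that $x^U(e)\in Q_j$. All shifts are $O(D)$. Hence the event $R$ that some reduction is needed has probability $O(1/L)$.

Fix $U$, the choices of Step 1, the point $s_j$ and a chord $e\in C_j$. The near coordinate of $i$ is $s_i$ plus a function of the points $s_{i'}$ with $i'$ strictly between $i$ and $j$. Every other coordinate is its own base point plus a function of the $s_{i'}$. This dependence is triangular, so $x^U(e)$ is uniform on $Q_j$.

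We call $e\in C_j$ \emph{bad} if one of the following holds.
\begin{itemize}
\item No edge $(e;x')\in H_j$ with $x'\in Q_j$ agrees with $x^J(e)$ in all near coordinates.
\item We have $(e;x^U(e))\in Z_j$ for some $U$.
\end{itemize}
Condition on $j\in J$, on $c_j$ and on $s_j$; these data determine $C_j$. By \eqref{post} and Proposition \ref{known} (iii), the first event has probability at most $2\tau^4\log(1/\tau)$. By regularity, the second has probability at most $2^r\theta$. The number $F$ of bad chords therefore satisfies
\begin{equation}\label{bad}
\EE F\le\bigl(2\tau^4\log(1/\tau)+2^r\theta\bigr)\,\EE Y .
\end{equation}

\smallskip
\emph{Step 3: forming a clique.} Suppose that $R$ does not occur. Consider $m$ consecutive chords of the list, and let $U\subseteq J$ be the set of walls that they come from. For each good chord $e\in C_j$ among them, ($*$) provides an edge of $H_j$ with chord $e$. This edge lies in the same small blocks as $x^U(e)$, and it agrees with $x^U(e)$ in the near coordinates of the walls in $U\setminus\{j\}$. We claim that these edges, in the order of the list, form a clique.

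A coordinate $\iota$ that is not of the form $i$ or $i+1$ with $i\in J$ moves through distinct small blocks in direction $\sigma_\iota$. Now let $i\in J$ with $\sigma_i=1$; the case $\sigma_i=-1$ is the mirror image. Write down the $i$th vertices of our edges, followed by their $(i+1)$st vertices. We obtain, in this order,
\begin{enumerate}
\item vertices in $B_i^-$, from the walls $j<i$;
\item left ends of chords in $C_i$;
\item near coordinates from the walls $j>i$;
\item near coordinates from the walls $j<i$;
\item right ends of chords in $C_i$;
\item vertices in $B_i^+$, from the walls $j>i$.
\end{enumerate}
Each of the six groups is increasing.

If $i\notin U$, then (2) and (5) are empty, and (3) precedes (4) because $Y\le rk$. If $i\in U$, then at most $m-1=h$ of the $m$ chords lie outside $C_i$, and they are the ones closest to $C_i$ in the list. So (3) precedes (4), and both lie in $[s_i+1,s_i+h]$, which is strictly between (2) and (5). An edge that contributes to (1) or (6) has $i$th gap larger than $W$, while the chords of $C_i$ end within distance $w$ of $s_i$. Hence (1) precedes (2), and (5) precedes (6).

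The whole sequence is thus increasing. This shows that the edges form a chain that is separated at every $i\in J$. At any other index, the two coordinates lie either in different zones or in two different blocks common to all our edges. The claim follows.

Consequently, at least $\Delta$ of any $m$ consecutive chords are bad, and $F\ge\Delta\lfloor Y/m\rfloor$ unless $R$ occurs. Taking expectations, we get
\[
\EE Y\le m-1+\frac m\Delta\,\EE F+O(1/L).
\]
We have $m/\Delta\le2/\tau$ and $4\tau^3\log(1/\tau)<1/4$. For small $\theta$ and large $L$, inequality \eqref{bad} therefore gives $\EE Y\le m+\EE Y/2$, that is, $\EE Y\le2m\le4k$. By \eqref{tilt},
\[
\sum_{j\in\DD}\varphi_j\le8k\tau^{-5}+2rk\tau^2=10k\tau^{-5}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{close}]
Let $\rho\ge\tau$. In a uniformly random set of $d$ blocks, the expected number of blocks that are not central or not alone in their zone is at most $d(2\tau+d/M+o(1))\le4\tau r$. So the cells whose block $B$ is of this kind contribute at most $4\tau rk\binom{MN}{d}$ to $\sum_j\sum_cf_j(c)$.

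Every other $j$-cell is a $j$-cell of exactly one frame. A frame belongs to $\binom N2^{\#\DD}$ tuples, and it has at most $N\binom N2^{\#\DD-1}$ many $j$-cells for each $j\in\DD$. By Lemma \ref{join}, these cells contribute at most
\[
\binom{MN}{r}\cdot\frac2{N-1}\cdot10k\tau^{-5}\le\frac3\tau\binom{MN}{d}\cdot10k\tau^{-5}=30\tau rk\binom{MN}{d}.
\]
For $\rho<\tau$ we use only $f_j\le k$. Altogether,
\[
\int_0^1\sum_j\sum_cf_j(c)\,d\rho\le35\tau rk\binom{MN}{d}.
\]

The number of edges of $H_j$ that lie in regular pairs and have $g_j>h$ is
\[
E^{d-1}\int_0^1\sum_Q\#G_j(Q,\rho)\,d\rho .
\]
By \eqref{planar}, and since $EMN=(1+o(1))n$, the sum of these numbers over all walls is at most $(560\tau rk+o(1))\binom nd$.

At most $h\binom nd$ edges have $g_j\le h$. Summed over the walls, this gives at most $(\#\WW+\tau r)k\binom nd$ edges. The irregular pairs contain $O(n^d/(\theta T))$ edges. Finally, an edge that has a gap of size at most $w$ at a wall but lies in no $H_j$ has two gaps of size at most $W$. By Lemma \ref{twogaps}, there are $O(\varepsilon L^Tn^d)$ such edges. Choosing $T$ large and then $\varepsilon$ small makes the last two terms as small as required.
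\end{proof}

\section{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{main}]
The lower bound is contained in Proposition \ref{known} (ii). So is the upper bound for $r<8^7$, provided that $C$ is large enough. Let $r\ge8^7$ and $\delta>0$, and take $\varepsilon$ from Proposition \ref{close}.
\begin{itemize}
\item[$\triangleright$] By Proposition \ref{close}, at most $(\#\WW+561r^{6/7}+\delta)k\binom nd$ edges of $H$ have a gap of size at most $\varepsilon n$ at a wall.
\item[$\triangleright$] By Proposition \ref{far}, there are at most $(r-\#\WW+o(1))k\binom nd$ other edges.
\end{itemize}
Adding these bounds and letting $\delta\to0$ completes the proof.
\end{proof}

\section{Hypergraphs on Few Vertices}\label{few}

In this section $\sigma=(1,\ldots,1)$ and $K=k+1$. For $n<rK$ no clique of size $K$ fits, and \eqref{conj} is trivially exact. We therefore write $n=rK+\ell$ with $\ell\ge0$. The conjecture then says that at least $\binom{r+\ell}{\ell}$ edges must be missing.

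\begin{theorem}\label{exact}
For the crossing pattern and $n=r(k+1)+\ell$, we have
\[
\binom nr-\ex_\sigma(n,k)\ge\binom{r+\ell-1}{\ell}\Bigl(1+\sum_{i=0}^{\ell-1}\frac1{r+i}\Bigr).
\]
In particular, $\ex_\sigma(n,k)$ equals \eqref{conj} for all $n\le r(k+1)+2$.
\end{theorem}

A \emph{route} in $(\ZZ/r)^t$ is a sequence $p^0,\ldots,p^u$, with $u\ge0$, in which each step decreases a nonempty set of coordinates by one and no coordinate is decreased twice. A family of finite sets $S(p)\subseteq\ZZ$, indexed by $p\in(\ZZ/r)^t$, is \emph{complete} if for every route there are $s_0<\cdots<s_u$ with $s_i\in S(p^i)$.

\begin{lemma}\label{torus}
A complete family satisfies $\sum_p\#S(p)\ge r^t+tr^{t-1}$.
\end{lemma}

\begin{proof}
We use induction on $t$, the case $t=0$ being clear. For each $p\in(\ZZ/r)^{t-1}$, delete the smallest element of $\bigcup_jS(p,j)$ from one set $S(p,j)$ that contains it. We show that, for each $j$, the remaining sets $S(\cdot,j)$ form a complete family.

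Let $p^0,\ldots,p^u$ be a route in $(\ZZ/r)^{t-1}$. For $0\le v\le u$, apply completeness to the route
\[
(p^0,j+1),\ldots,(p^v,j+1),(p^v,j),\ldots,(p^u,j).
\]
This gives $s^v_v<\cdots<s^v_u$ with $s^v_i\in S(p^i,j)$, where $s^v_v$ exceeds an element of $S(p^v,j+1)$. The numbers $s_i=\max_{v\le i}s^v_i$ increase strictly. None of them was deleted, since $s_i\ge s^i_i$.

By induction, the total size is at least $r^{t-1}+r\bigl(r^{t-1}+(t-1)r^{t-2}\bigr)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
Let $H$ have no clique of size $K$. For an edge $a$, put
\[
c(a)=(a_2-a_1-K,\ \ldots,\ a_r-a_{r-1}-K,\ n+a_1-a_r-K).
\]
For $p\in(\ZZ/r)^\ell$, let $c(p)$ be the vector whose $j$th entry is the number of coordinates of $p$ equal to $j$. Let $S(p)$ be the set of sums $a_1+\cdots+a_r$ of the edges $a\notin H$ with $c(a)=c(p)$.

We claim that this family is complete. Given a route $p^0,\ldots,p^u$, put $y^0_j=\sum_{j'<j}c(p^0)_{j'}$. Let $y^i_j-y^0_j$ be the number of coordinates that have moved from $j$ to $j-1$ during the first $i$ steps. Then $y^0_j\le y^i_j\le y^0_{j+1}$, where $y^0_{r+1}=\ell$. For $x\in[K]$, the edge
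\[
a(x,i)=\bigl(x+(j-1)K+y^i_j\bigr)_{j\in[r]}
\]
satisfies $c(a(x,i))=c(p^i)$. Moreover, for any $i_1\le\cdots\le i_K$ the edges $a(x,i_x)$ with $x\in[K]$ form a clique.

Put $x_{-1}=1$, and successively let $x_i$ be the least $x\ge x_{i-1}$ in $[K]$ with $a(x,i)\notin H$. Such an $x$ exists. Otherwise $H$ would contain the clique that uses $a(x,v)$ for $x_{v-1}\le x<x_v$ and $v<i$, and $a(x,i)$ for $x\ge x_{i-1}$. The sums of the edges $a(x_i,i)$ increase strictly, which proves the claim.

Let $\pi$ be a permutation of $[\ell]$ with $z(\pi)$ cycles. Its fixed points in $(\ZZ/r)^\ell$ form a copy of $(\ZZ/r)^{z(\pi)}$, and routes in this copy are routes in $(\ZZ/r)^\ell$. So Lemma \ref{torus} applies to the fixed points. The orbits of the symmetric group correspond to the vectors $c(p)$, and each orbit gives exactly $\ell!$ pairs $(\pi,p)$ with $\pi p=p$. Hence the number of missing edges is at least
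\[
\frac1{\ell!}\sum_\pi\sum_{p:\,\pi p=p}\#S(p)\ge\frac1{\ell!}\sum_\pi\bigl(r^{z(\pi)}+z(\pi)r^{z(\pi)-1}\bigr)=P(r)+P'(r),
\]
where $P(x)=x(x+1)\cdots(x+\ell-1)/\ell!$. This is the stated bound.

The conjectured value is $P(r+1)$. It equals $P(r)+P'(r)$ for $\ell\le1$, and it exceeds $P(r)+P'(r)$ by $1/2$ for $\ell=2$. Since the number of missing edges is an integer, it is at least $P(r+1)$ for $\ell\le2$. Proposition \ref{known} (ii) gives equality.
\end{proof}

\end{document}
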